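\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\title[Totally geodesic submanifolds via Hurwitz spaces]
{Totally geodesic submanifolds of Teichm\"uller space via Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\head{Main results.}
Write $\cT_{g,n}$ for the Teichm\"uller space of genus $g$ surfaces with $n$
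marked points, and $\rho:\cT_{g,n}\to\cM_{g,n}$ for its projection to moduli
space. Two distinct points of $\cT_{g,n}$ lie on exactly one Teichm\"uller
disk. A complex submanifold $N\subset\cT_{g,n}$ is \emph{totally geodesic} if
this disk lies in $N$ whenever the two points do. An irreducible subvariety of
$\cM_{g,n}$ is totally geodesic if some irreducible component of its preimage
is such a submanifold.

A single Teichm\"uller disk usually projects to a dense subset of moduli space.
Wright \cite{Wri} discovered that the situation in higher dimensions is
entirely different. We give a short proof of his two theorems by classical
methods.

\begin{thm}[Wright]\label{T:main}
If $N\subset\cT_{g,n}$ is a totally geodesic complex submanifold with
$\dim N\geq2$, then $\rho(N)$ is a closed, totally geodesic, algebraic
subvariety of $\cM_{g,n}$.
\end{thm}

\begin{thm}[Wright]\label{T:finite}
For each $g$ and $n$, the totally geodesic subvarieties of $\cM_{g,n}$ of
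dimension at least $2$ are finite in number.
\end{thm}

\head{Context.}
Wright's proof, the only earlier one we know, rests on the orbit closure
theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM}, Filip's algebraicity
theorem \cite{Fil}, the computation of algebraic hulls by Eskin, Filip and
Wright \cite{EFW}, and the theory of cylinder deformations \cite{Wcyl}. None of
these is used here, and no orbit closure is ever taken. Our only input from
ergodic theory is that a quadratic differential is uniquely ergodic in almost
every direction \cite{KMS}.

Later work starts from Theorem \ref{T:main}. This includes the structure theory
in \cite{BS,Ben,AHW} and the recent classification results in
\cite{Jia,LP,Con}. We borrow ideas from these papers, as described below, but
none of their results.

\head{Elements of the proofs.}
The cotangent space to $\cT_{g,n}$ at $X$ is the space $Q(X)$ of holomorphic
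quadratic differentials with at most simple poles at the marked points, normed
by $\|q\|=\int|q|$. For $X\in N$, let $W_X\subset Q(X)$ be the annihilator of
$T_XN$. Let $Q_XN\subset Q(X)$ consist of $0$ and the differentials whose
Teichm\"uller disks lie in $N$.

If $f:X\to\bP^1$ is nonconstant and $w\in Q(X)$, the \emph{trace} $f_*w$ is the
quadratic differential on $\bP^1$ obtained by summing $w$ over the local
inverses of $f$. Both theorems follow quickly from the next one.

\begin{thm}\label{T:trace}
Let $N$ be a totally geodesic complex submanifold of dimension $d\geq2$. For
all $X$ in a nonempty open subset of $N$, the set $Q_XN$ is a $d$-dimensional
linear subspace of $Q(X)$, and if $f$ is the ratio of two linearly independent
elements of $Q_XN$, then $f_*w=0$ for every $w\in W_X$.
\end{thm}

In particular $f_*$ has rank at most $d$. Now $f_*$ is the coderivative of the
map from a Hurwitz space to $\cM_{g,n}$, and the locus where an algebraic map
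has rank at most $d$ has image of dimension at most $d$. This places $\rho(N)$
inside a variety of dimension at most $d$ that depends only on $g$, $n$ and
$d$. It must then be one of the components of that variety. The hypothesis
$d\geq2$ serves only to produce $f$.

To prove Theorem \ref{T:trace}, we show with measured foliations that the
differentials generating disks in $N$ form a linear set in period coordinates.
We then differentiate the periods twice along a pencil.

For algebraic $N$, the linearity of $Q_XN$ is due to Benirschke and Serv\'an
\cite{BS,Ben}. Lemma \ref{L:restrict} and the last step of Lemma \ref{L:fiber}
follow their arguments, and invariance of domain is used similarly in
\cite{Wri}. Linear systems in $Q_XN$ were studied by Benirschke \cite{Ben}.
The function $f$, its trace, and related identities along its fibers appear in
the classification of algebraic $N$; see \cite{Jia} and especially
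\cite[Section 3]{LP}. Our residue calculation is a version of the formula for
the Donagi--Markman cubic \cite{Bal,BH}, and the trace appears as a
coderivative in \cite{DH}. What we add is a proof of Theorem \ref{T:trace} that
does not presuppose algebraicity, and the observation that it implies both
algebraicity and finiteness.

\section{Proof of Theorem \ref{T:trace}}

Fix $N$ as in the theorem. Let $\pi:Q\cT_{g,n}\to\cT_{g,n}$ be the bundle of
quadratic differentials, and let $QN$ be the union of the $Q_XN$. The disk
generated by $q\neq0$ is the projection of the $GL^+(2,\bR)$ orbit of $q$. So
the nonzero elements of $QN$ form a $GL^+(2,\bR)$ invariant set, and each
$Q_XN$ is invariant under multiplication by $\bC$.

\begin{lem}\label{L:restrict}
Restriction of covectors is a homeomorphism $r:QN\to T^*N$. Each $Q_XN$ is
closed in $Q(X)$, and $N$ is closed in $\cT_{g,n}$.
\end{lem}

\begin{proof}
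If $0\neq q\in Q_XN$, then the Beltrami differential $\bar q/|q|$ is tangent to
$N$. Hence for $w\in W_X$,
\[
\|q\|=\int(q+w)\frac{\bar q}{|q|}\leq\|q+w\|.
\]
Equality forces the meromorphic function $(q+w)/q$ to be nonnegative, hence
constant, hence $1$. So every $q\in Q_XN$ is the unique element of least norm
in $q+W_X$. In particular $r$ is injective.

By Teichm\"uller's theorem, following the geodesic in direction $q$ for time
$\|q\|$ defines a homeomorphism $Q(X)\to\cT_{g,n}$. It takes $Q_XN$ onto $N$,
so $Q_XN$ is a topological manifold of real dimension $2d$. By invariance of
domain, $r(Q_XN)$ is open in $T_X^*N$. Being a cone containing $0$, it is all
of $T_X^*N$.

Give $T_X^*N=Q(X)/W_X$ the quotient norm. We have shown that $QN$ is the closed
subset of $\pi^{-1}(N)$ on which restriction preserves the norm. Thus $r$ is a
proper continuous bijection, and so a homeomorphism. Finally, $N$ is closed
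because $Q_XN$ is.
\end{proof}

Let $\MF$ be the space of measured foliations, including $0$, with its
continuous, homogeneous intersection form $i$. Let $F(q)\in\MF$ be the
foliation defined by $|\Re\sqrt q|$, so that $F(-q)$ is defined by
$|\Im\sqrt q|$. We use four classical facts.
\begin{enumerate}
\item[(a)] The map $F:Q\cT_{g,n}\to\MF$ is continuous, and its restriction to
each $Q(X)$ is a homeomorphism onto $\MF$ \cite{HM,Gar}.
\item[(b)] A nonzero $q\in Q\cT_{g,n}$ is determined by the pair
$(F(q),F(-q))$ \cite{GM}.
\item[(c)] If $q,p\in Q(X)$ have norm $1$, then $i(F(q),F(p))\leq1$
\cite{GM,Min}.
\item[(d)] If $q\neq0$, then for almost every $\theta$ the foliation
$F(e^{i\theta}q)$ is uniquely ergodic and has no saddle connections \cite{KMS}.
Such a foliation has zero intersection only with its own multiples
\cite{Rees}.
\end{enumerate}

\begin{lem}\label{L:fol}
The set $\Lambda=F(Q_XN)$ does not depend on $X\in N$. In a neighborhood of any
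nonzero point of $QN$, a differential $q\in Q\cT_{g,n}$ belongs to $QN$ if and
only if $F(q)$ and $F(-q)$ belong to $\Lambda$.
\end{lem}

\begin{proof}
Let $X,X'\in N$, and let $q\in Q_XN$ have norm $1$ and a foliation $F(q)$ as in
(d). The flow $g_t=\operatorname{diag}(e^t,e^{-t})$ preserves norms and
multiplies $F$ by $e^t$. Since $N$ is totally geodesic, for each $t>0$ there
are $\ell\geq0$ and $p_t\in Q_{X'}N$ of norm $1$ with
$\pi(g_\ell p_t)=\pi(g_tq)$. Applying (c) on this surface gives
\[
i(F(q),F(p_t))\leq e^{-t-\ell}\leq e^{-t}.
\]
A limit point $p\in Q_{X'}N$ of the $p_t$ as $t\to\infty$ therefore satisfies
$i(F(q),F(p))=0$. By (d), $F(q)$ is a positive multiple of $F(p)$, so
$F(q)\in F(Q_{X'}N)$. Multiples of such $q$ are dense in $Q_XN$ by (d), and
$F(Q_{X'}N)$ is closed by (a). Hence $F(Q_XN)\subset F(Q_{X'}N)$, and the first
claim follows by symmetry.

By (a) and (b), the map $q\mapsto(F(q),F(-q))$ is continuous and injective on
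the nonzero differentials in $Q\cT_{g,n}$. It sends those in $QN$ into
$\Lambda\times\Lambda$. By Lemma \ref{L:restrict} and (a), both $QN$ and
$\Lambda\times\Lambda$ are manifolds of real dimension $4d$, so the image is
open in $\Lambda\times\Lambda$. By injectivity, the nonzero elements of $QN$
form an open subset of the preimage of $\Lambda\times\Lambda$. This is the
second claim.
\end{proof}

We next recall period coordinates \cite{Vee,MS}. For $0\neq q\in Q(X)$, let
$\Sigma(q)$ be the set of zeros and marked points. Fixing the orders of $q$ at
these points defines a stratum, which is a complex submanifold of $Q\cT_{g,n}$.
Let $Y\to X$ be the double cover, possibly disconnected, on which $q$ has an
odd square root $\omega$. Here \emph{odd} means negated by the deck involution.
Let $H$ be the odd part of the real cohomology of $Y$ relative to the preimage
of $\Sigma(q)$. Then $[\omega]\in H\otimes\bC$ is a holomorphic local
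coordinate on the stratum, in which $GL^+(2,\bR)$ acts linearly on real and
imaginary parts. Nearby points of the stratum are obtained by varying the edge
vectors of a triangulation by saddle connections. So, locally, $F(q)$ depends
only on $\Re[\omega]$, and $F(-q)$ only on $\Im[\omega]$.

\begin{lem}\label{L:linear}
Near any nonzero $q\in QN$, the intersection of $QN$ with the stratum of $q$ is
given in period coordinates by $V\otimes\bC$, for some linear subspace
$V\subset H$.
\end{lem}

\begin{proof}
Take a small chart $A_0+iB_0$ about $q$, with $A_0,B_0\subset H$ open and
convex. By Lemma \ref{L:fol}, $QN$ meets it in a product $A+iB$. If $a\in A$
and $b\in B$, then shearing $a+ib$ shows that $a+tb\in A$ for all real $t$ with
$a+tb\in A_0$. Apply this successively to the elements of a basis of $\Span B$
chosen from $B$. We find that $A$ contains a neighborhood of $a$ in
$a+\Span B$. The transposed shears show that $B$ contains a neighborhood of $b$
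in $b+\Span A$. Hence $A$ and $B$ have the same span $V$, and both are open in
$V$.
\end{proof}

The next proof uses Rad\'o's theorem: a continuous function on $\bC^d$ that is
holomorphic wherever it is nonzero is holomorphic everywhere
\cite[Section 15.1]{Rud}.

\begin{lem}\label{L:fiber}
For all $X$ in a nonempty open set $N^\circ\subset N$, the set $Q_XN$ is a
linear subspace of dimension $d$.
\end{lem}

\begin{proof}
Let $m$ be the maximum of $|\Sigma(q)|$ over nonzero $q\in QN$, and let
$Q^\circ\subset QN$ be the set where it is attained. Under a small perturbation
the points of $\Sigma(q)$ can split, but cannot merge or disappear. So
$Q^\circ$ is open in $QN$ and lies locally in one stratum. By Lemma
\ref{L:linear} it is a complex submanifold of $Q\cT_{g,n}$. The restriction of
$r$ to $Q^\circ$ is a holomorphic homeomorphism onto an open subset of $T^*N$,
so its inverse is holomorphic.

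Put $N^\circ=\pi(Q^\circ)$. Fix $X\in N^\circ$, and let $s:T_X^*N\to Q(X)$ be
the restriction of $r^{-1}$. If $P$ is the divisor of marked points, then
$\Sigma(q)$ is the support of the effective divisor $\Div(q)+2P$. So the
$q\in Q(X)$ with $|\Sigma(q)|<m$, together with $0$, form a Zariski closed set.
Choose a polynomial $h$ on $Q(X)$ that vanishes on this set but not on all of
$Q_XN$.

The map $s$ is continuous, and it is holomorphic wherever $h\circ s\neq0$. By
Rad\'o's theorem $h\circ s$ is holomorphic, and then so is $s$, by Riemann's
extension theorem. Since $s(\lambda v)=\lambda s(v)$ for all $\lambda\in\bC$,
the map $s$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Let $X\in N^\circ$ and $w\in W_X$, and let $f=q/p$ with $q,p\in Q_XN$ linearly
independent. All but finitely many $c\in\bC$ are regular values of $f$ whose
fiber misses $\Sigma(p)$. It suffices to show that $f_*w$ vanishes at each such
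$c$. After replacing $q$ by $q-cp$ we may assume $c=0$, and the goal is
\begin{equation}\label{E:goal}
\sum_{f(x)=0}\frac{w}{df^2}(x)=0.
\end{equation}

By Lemma \ref{L:fiber}, the differentials $q_t=q-tp=(f-t)p$ lie in $Q_XN$. For
small $t$ they lie in the stratum of $q$: the simple zeros $f^{-1}(t)$ move,
and the rest of the divisor is fixed. By Lemma \ref{L:linear}, their period
coordinates $u_t$ lie in $V\otimes\bC$. This is also the tangent space at $q$
to a submanifold of the stratum that $\pi$ maps into $N$. Therefore
\begin{equation}\label{E:pair}
\langle w,D\pi_q(u_t)\rangle=0\qquad\text{for all small }t.
\end{equation}
We will see that \eqref{E:goal} is the second derivative of \eqref{E:pair}.

Suppose a class $u\in H\otimes\bC$ is represented by a smooth closed odd form
$\eta$ on $Y$ that vanishes near the preimage of $\Sigma(q)$. The flat
structure defined by $\omega+\epsilon\eta$ has periods $[\omega]+\epsilon u$
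and Beltrami differential $\epsilon\eta^{0,1}/\omega+O(\epsilon^2)$. Thus
$D\pi_q(u)$ is represented by $\eta^{0,1}/\omega$.

To find such a form for $u_t$, choose small disjoint disks $D_x$ about the
points $x\in\Sigma(q)$, and smaller concentric disks $D_x'$. Let $\chi$ be a
smooth function with compact support in $\bigcup D_x$ that equals $1$ on
$\bigcup D_x'$. For small $t$, each $D_x'$ contains exactly one point $x_t$ of
$\Sigma(q_t)$. Let $\omega_t$ be the square root of $q_t$ on its double cover.
Away from the $D_x'$ we identify that cover with $Y$, so that
$\omega_t=\omega\sqrt{1-t/f}$. Over $D_x$, let $\Phi_t$ be the primitive of
$\omega_t$ that vanishes above $x_t$; it is odd. The form
\[
\eta_t=\omega_t-d(\chi\Phi_t)
\]
has the same relative periods as $\omega_t$ and vanishes over the $D_x'$. So it
defines a form on $Y$ representing $u_t$, and
$\eta_t^{0,1}=-\Phi_t\,\bar\partial\chi$. The ratio $\xi_t=\Phi_t/\omega$
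descends to a holomorphic vector field on each annulus
$D_x\setminus\overline{D_x'}$, and $D\pi_q(u_t)$ is represented by
$-\xi_t\,\bar\partial\chi$. By Stokes' theorem, \eqref{E:pair} becomes
\begin{equation}\label{E:res}
\sum_{x\in\Sigma(q)}\oint_{\gamma_x}\xi_t\,w=0,
\end{equation}
where $\gamma_x$ is a positively oriented core circle of the annulus about $x$.

If $f(x)\neq0$, including the case $f(x)=\infty$, then $x_t=x$ and $q_t$ has
the same order $k\geq-1$ at $x$ as $q$. In a coordinate $z$ centered at $x$ we
have $\Phi_t=O(|z|^{k/2+1})$, so $\xi_t$ extends holomorphically to $D_x$ and
vanishes at $x$. As $w$ has at most a simple pole, $x$ contributes nothing to
\eqref{E:res}.

If $f(x)=0$, use the coordinate $z=f$, and write $p=a(z)^2dz^2$ with
$a(0)\neq0$. Then $\omega_t=a(z)(z-t)^{1/2}dz$. With dots denoting derivatives
in $t$ at $t=0$, over the annulus we have
\[
\ddot\omega=-\tfrac14a(z)z^{-3/2}dz,
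\qquad
\ddot\Phi=z^{-1/2}\bigl(\tfrac12a(0)+O(z)\bigr).
\]
There is no constant of integration, because $\ddot\Phi$ is odd and the
preimage of the annulus is connected. Dividing by $\omega=a(z)z^{1/2}dz$ gives
\[
\ddot\xi=\Bigl(\frac1{2z}+\text{holomorphic}\Bigr)\frac{\partial}{\partial z},
\qquad\text{so}\qquad
\oint_{\gamma_x}\ddot\xi\,w=\pi i\,\frac{w}{df^2}(x).
\]
Differentiating \eqref{E:res} twice now gives \eqref{E:goal}.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:finite}}

We regard moduli spaces as orbifolds and take derivatives in orbifold charts.

Fix $\delta\geq1$ and $k\geq4$. Consider triples $(X,f,B)$, where
$X\in\cM_{g,n}$, the map $f:X\to\bP^1$ is nonconstant of degree at most
$\delta$, and $B\subset\bP^1$ is an ordered set of $k$ points containing the
critical values of $f$ and the images of the marked points. Up to isomorphisms
of source and target, these triples form a Hurwitz space $\cH$. We use the
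standard consequence of Riemann's existence theorem that $\cH$ is an algebraic
orbifold of finite type, that $(X,f,B)\mapsto B$ makes it a finite unramified
cover of $\cM_{0,k}$, possibly disconnected, and that the forgetful map
$\sigma:\cH\to\cM_{g,n}$ is algebraic \cite{Ful,RW}.

\begin{lem}\label{L:hurwitz}
For each $d$ there is a closed algebraic subset $Z_d\subset\cM_{g,n}$ of
dimension at most $d$ with the following property. If $X$ carries a nonconstant
meromorphic function $f$ of degree at most $4g-4+n$ such that $f_*$ has rank at
most $d$ on $Q(X)$, then $X\in Z_d$.
\end{lem}

\begin{proof}
Take $\delta=4g-4+n$. By the Riemann--Hurwitz formula, we can fix $k$ so large
that every pair $(X,f)$ with $\deg f\leq\delta$ extends to a point of $\cH$.

A tangent vector to $\cH$ at $(X,f,B)$ is given by a Beltrami differential
$\mu$ on $(\bP^1,B)$, and $D\sigma$ sends it to $f^*\mu$. Since
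\[
\int_Xw\,f^*\mu=\int_{\bP^1}(f_*w)\,\mu
\qquad\text{for all }w\in Q(X),
\]
the transpose of $D\sigma$ is $f_*:Q(X)\to Q(\bP^1,B)$.

Let $R\subset\cH$ be the Zariski closed set where $D\sigma$ has rank at most
$d$, and let $Z_d$ be the Zariski closure of $\sigma(R)$. The restriction of
$\sigma$ to the smooth locus of any irreducible component of $R$ also has rank
at most $d$. In characteristic zero, the dimension of the image of an
irreducible variety is the generic rank of the map. So $\dim Z_d\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $d=\dim N\geq2$, and take $X$ and $f$ as in Theorem \ref{T:trace}. The
function $f$ is a ratio of two sections of the line bundle $K_X^2(P)$, so its
degree is at most $4g-4+n$. Its trace vanishes on $W_X$, which has codimension
$d$ in $Q(X)$. By Lemma \ref{L:hurwitz}, a nonempty open subset of $N$ lies in
the analytic set $\widetilde Z=\rho^{-1}(Z_d)$. Since $N$ is connected, all of
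$N$ does.

By Lemma \ref{L:restrict}, $N$ is closed, so it is an irreducible analytic set
of dimension $d$. As $\dim\widetilde Z\leq d$, it is an irreducible component
of $\widetilde Z$, and so are its translates under the mapping class group. The
irreducible components of an analytic set form a locally finite family. Hence
the union of these translates is a closed analytic set, and its quotient
$\rho(N)$ is a closed irreducible analytic subset of $Z_d$ of dimension $d$.

The analytic irreducible components of an algebraic set are its algebraic
irreducible components. Therefore $\rho(N)$ is an irreducible component of
$Z_d$, and in particular a closed algebraic subvariety. It is totally geodesic
because $N$ is an irreducible component of its preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By the preceding proof, every totally geodesic subvariety of dimension at least
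$2$ is one of the finitely many irreducible components of
$Z_2,\dots,Z_{3g-3+n}$.
\end{proof}

\begin{thebibliography}{EMM}

\bibitem[AHW]{AHW} F.~Arana-Herrera and A.~Wright, \emph{The geometry of
totally geodesic subvarieties of moduli spaces of Riemann surfaces},
arXiv:2412.16330.

\bibitem[Bal]{Bal} D.~Balduzzi, \emph{Donagi--Markman cubic for Hitchin
systems}, arXiv:math/0607060.

\bibitem[BH]{BH} D.~Baraglia and Z.~Huang, \emph{Special K\"ahler geometry of
the Hitchin system and topological recursion}, arXiv:1707.04975.

\bibitem[Ben]{Ben} F.~Benirschke, \emph{Totally geodesic subvarieties of the
moduli space of curves and linear systems}, arXiv:2310.05345.

\bibitem[BS]{BS} F.~Benirschke and C.~A.~Serv\'an, \emph{Isometric embeddings
of Teichm\"uller spaces are covering constructions}, arXiv:2305.04153.

\bibitem[Con]{Con} \emph{Contractive orbit closures and the classification of
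totally geodesic submanifolds of Teichm\"uller space}, preprint,
arXiv:2612.29359.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's
topological characterization of rational functions}, Acta Math. \textbf{171}
(1993).

\bibitem[EFW]{EFW} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull
of the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018).

\bibitem[EMM]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation,
equidistribution, and orbit closures for the $SL(2,\bR)$ action on moduli
space}, Ann. of Math. \textbf{182} (2015).

\bibitem[Fil]{Fil} S.~Filip, \emph{Splitting mixed Hodge structures over affine
invariant manifolds}, Ann. of Math. \textbf{183} (2016).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Hurwitz schemes and irreducibility of
moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969).

\bibitem[Gar]{Gar} F.~Gardiner, \emph{Teichm\"uller theory and quadratic
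differentials}, Wiley, 1987.

\bibitem[GM]{GM} F.~Gardiner and H.~Masur, \emph{Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991).

\bibitem[HM]{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and
foliations}, Acta Math. \textbf{142} (1979).

\bibitem[Jia]{Jia} L.~Jia, \emph{Totally geodesic submanifolds of Teichm\"uller
space in complex dimension at least three}, arXiv:2609.15602.

\bibitem[KMS]{KMS} S.~Kerckhoff, H.~Masur and J.~Smillie, \emph{Ergodicity of
billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986).

\bibitem[LP]{LP} J.~Liu and X.~Pu, \emph{Bounded realizations and local
nonconvexity of totally geodesic submanifolds in Teichm\"uller spaces},
arXiv:2612.29151.

\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991).

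\bibitem[Min]{Min} Y.~Minsky, \emph{Teichm\"uller geodesics and ends of
hyperbolic $3$-manifolds}, Topology \textbf{32} (1993).

\bibitem[Ree]{Rees} M.~Rees, \emph{An alternative approach to the ergodic
theory of measured foliations on surfaces}, Ergodic Theory Dynam. Systems
\textbf{1} (1981).

\bibitem[RW]{RW} M.~Romagny and S.~Wewers, \emph{Hurwitz spaces}, S\'emin.
Congr. \textbf{13}, Soc. Math. France, 2006.

\bibitem[Rud]{Rud} W.~Rudin, \emph{Function theory in the unit ball of
$\bC^n$}, Springer, 1980.

\bibitem[Vee]{Vee} W.~Veech, \emph{Moduli spaces of quadratic differentials},
J. Analyse Math. \textbf{55} (1990).

\bibitem[Wr1]{Wcyl} A.~Wright, \emph{Cylinder deformations in orbit closures of
translation surfaces}, Geom. Topol. \textbf{19} (2015).

\bibitem[Wr2]{Wri} A.~Wright, \emph{Totally geodesic submanifolds of
Teichm\"uller space}, J. Differential Geom. \textbf{115} (2020); corrected
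version, arXiv:1702.03249.

\end{thebibliography}
\end{document}
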